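# A maximum-principle proof of the Liouville theorem for the constant Q/R-curvature equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** H. Lu proved that every positive superharmonic entire solution of the constant $Q/R$-curvature equation in dimension $n\ge5$ is a constant or a standard bubble. We give a short, self-contained proof of this theorem, including its pointwise gradient estimate. It uses only the Kelvin transform, the mean value inequality, the maximum principle and Hopf's lemma.

## 1. Introduction

Let $n\ge5$ and put
$$
m=\frac{n-4}{2},\qquad p=\frac{n-2}{n-4}=1+\frac1m,\qquad q=\frac n{n-4}=1+\frac2m,
$$
$$
c_n=\frac{(n+2)(n-4)}4=m(m+3),\qquad K=\frac{c_np}{q}.
$$
We consider positive solutions of
$$
\Delta^2u=c_n\,u^{p-1}\bigl[-\Delta(u^p)\bigr]. \tag{1}
$$
This equation says that the metric $u^{4/(n-4)}|dx|^2$ satisfies $Q=\frac{n^2-4}{8(n-1)}R$. It is solved by the positive constants and by the bubbles
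$$
U_{\xi,\mu}(x)=\Bigl(\frac{2\mu}{\mu^2+|x-\xi|^2}\Bigr)^{m},\qquad \xi\in\mathbb R^n,\ \mu>0 .
$$

**Theorem 1** (Lu [9, Theorem 1.1]). *Let $u\in C^4(\mathbb R^n)$ be a positive solution of (1) with $-\Delta u\ge0$. Then $u$ is a constant or a bubble. If $u$ is nonconstant, then*
$$
-\Delta u\ge Ku^q+(p-1)\frac{|\nabla u|^2}{u},\qquad -\Delta(u^p)\ge pKu^{p+q-1}>0. \tag{2}
$$

For every exponent $s$,
$$
-\Delta(u^s)=s\,u^{s-1}\Bigl(-\Delta u-(s-1)\frac{|\nabla u|^2}{u}\Bigr). \tag{3}
$$
So the second inequality in (2) follows from the first. Also, $-\Delta(u^p)\ge0$ implies $-\Delta u\ge0$. Thus Theorem 1 contains the classification under nonnegative scalar curvature [9, Theorem 1.2].

### Previous results

Ge, Wang and Wei [3] introduced the equation and proved an Obata-type theorem for it. The classification of entire solutions was recorded as open in [4]. Lu [9] proved Theorem 1. By a separate construction, which we do not revisit, Lu also showed that the sign hypothesis cannot simply be dropped.

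Frank, Ge, Wang and Wei [2] classified the minimizers of the associated Sobolev quotient, as well as the radial solutions that are homoclinic in cylindrical coordinates. Their arguments use minimality or radial symmetry. To my knowledge, Lu's is the only previous proof of Theorem 1. The analogous theorem for constant $Q$-curvature is due to Lin [7].

### What is new

The contribution is the proof, which rests on two observations.

1. **The gradient estimate follows from one mean value inequality.** Put $T=-\Delta u-Ku^q$. For every $a\in\mathbb R^n$, the function
$$|x-a|^2T+4(x-a)\cdot\nabla u+4mu$$
is superharmonic. Averaging over large balls shows that it is nonnegative, and optimizing in $a$ gives (2). This replaces the Bochner computation and the infinite iteration in [9, §7].

2. **Spheres can be moved by comparing Laplacians inside the ball.** We compare $-\Delta u$ with $-\Delta u_\lambda$, where $u_\lambda$ is the Kelvin transform. On the sphere of inversion, their difference is a multiple of the normal derivative of $u_\lambda-u$, and Hopf's lemma gives it the right sign. This yields a uniform gap in the whole punctured ball, so no narrow-domain or integral estimate is needed.

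The second argument replaces [9, §§2–6]. We need no Riesz representation, nonlinear potential inequality, Bôcher theorem, regularity theory at the puncture, Hardy–Littlewood–Sobolev inequality, Gursky–Malchiodi maximum principle or Obata-type theorem.

Section 7 adds a short corollary with no sign hypothesis.

### Borrowed ideas

The functions $T$ and $V$ below and the identities (4) are Lu's. Step 1 of Proposition 3 is a shortened form of Lu's argument for $T\ge0$. For radial functions, $T$ and the function $H$ below are, up to powers of $|x|$, the factors $T_\pm$ in [2, §4].

The moving-sphere scheme and the calculus argument in Section 6 come from Li–Zhu [6] and Li–Zhang [5]. See Xu [10] for an earlier use of moving spheres in fourth order. Lemma 2(c) is a classical inequality (see [1]), and its short proof follows Pavlović [8]. Everything we use from these sources is proved below.

## 2. Identities

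Let $u\in C^4(\mathbb R^n)$ be any positive solution of (1). Define the $C^2$ functions
$$
z=-\Delta u,\qquad T=z-Ku^q,\qquad V=z-\tfrac K2u^q,\qquad H=|x|^2T+4x\cdot\nabla u+4mu .
$$
By (1) and (3),
$$
\begin{aligned}
-\Delta z&=Kq\bigl(u^{q-1}z-\tfrac1m u^{q-2}|\nabla u|^2\bigr),\\
-\Delta(Ku^q)&=Kq\bigl(u^{q-1}z-\tfrac2m u^{q-2}|\nabla u|^2\bigr).
\end{aligned}
$$
Hence
$$
-\Delta T=\frac{Kq}{m}\,u^{q-2}|\nabla u|^2\ge0,\qquad -\Delta V=\frac{Kq}2\,u^{q-1}z. \tag{4}
$$

For a given $\lambda>0$, write
$$
S_kf(x)=\Bigl(\frac{\lambda}{|x|}\Bigr)^kf\Bigl(\frac{\lambda^2x}{|x|^2}\Bigr),\qquad x\ne0 .
$$
The classical Kelvin identities are
$$
\Delta S_{n-2}f=S_{n+2}\Delta f,\qquad \Delta^2S_{n-4}f=S_{n+4}\Delta^2f. \tag{5}
$$
Put $u_\lambda=S_{n-4}u$. Since $u_\lambda^p=S_{n-2}(u^p)$ and $u_\lambda^{p-1}=S_2(u^{p-1})$, the function $u_\lambda$ solves (1) in $\mathbb R^n\setminus\{0\}$. Therefore (4) holds there for $u_\lambda$ and
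$$
z_\lambda=-\Delta u_\lambda,\qquad T_\lambda=z_\lambda-Ku_\lambda^q,\qquad V_\lambda=z_\lambda-\tfrac K2u_\lambda^q .
$$

We have $u_\lambda=\lambda^2S_{n-2}(|x|^{-2}u)$ and
$$
-\Delta(|x|^{-2}u)=|x|^{-4}\bigl(|x|^2z+4x\cdot\nabla u+4mu\bigr).
$$
So (5) gives $z_\lambda=\lambda^{-2}S_{n-2}\bigl(|x|^2z+4x\cdot\nabla u+4mu\bigr)$. Since $u_\lambda^q=\lambda^{-2}S_{n-2}(|x|^2u^q)$, we obtain
$$
T_\lambda=\lambda^{-2}S_{n-2}H. \tag{6}
$$

This has two consequences. First, $T_\lambda$ is superharmonic by (4), so (5) and (6) give $-\Delta H\ge0$ away from the origin. By continuity,
$$
-\Delta H\ge0\quad\text{in }\mathbb R^n. \tag{7}
$$
Second, on the sphere $|x|=\lambda$ we have $u_\lambda=u$ and $\partial_ru_\lambda=-\partial_ru-2mu/\lambda$. Hence
$$
z_\lambda-z=V_\lambda-V=\frac4{\lambda^2}\,(x\cdot\nabla u+mu)=-\frac2\lambda\,\partial_r(u_\lambda-u)\qquad\text{on }|x|=\lambda. \tag{8}
$$

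## 3. Three standard facts

Write $D_\lambda=\{0<|x|\le\lambda\}$, and let $M_Rf(x)$ be the average of $f$ over the ball $B_R(x)$.

**Lemma 2.** *Let $h$ and $g$ be continuous.*

*(a) If $h$ is bounded below on $D_\lambda$ and superharmonic in its interior, then $h\ge\min_{|x|=\lambda}h$ on $D_\lambda$.*

*(b) If $h$ is superharmonic on $\mathbb R^n$ and $\inf h=0$, then $M_Rh(x)\to0$ as $R\to\infty$, for every $x$.*

*(c) If $g\ge0$ and $g^q$ is subharmonic on $\mathbb R^n$, then $g\le2^{nq}M_Rg$ for every $R>0$.*

*Proof.* (a) The function $h+\varepsilon|x|^{2-n}$ tends to $+\infty$ at the origin. Apply the minimum principle to it and let $\varepsilon\downarrow0$.

(b) For any $y$, with $d=|x-y|$,
$$
M_Rh(x)\le(1+d/R)^nM_{R+d}h(y)\le(1+d/R)^nh(y).
$$
Let $R\to\infty$ and then take the infimum over $y$.

(c) By translation it suffices to work at the origin, and we may assume $g(0)>0$. Let $y$ maximize $(R-|y|)^ng(y)$ over $|y|\le R$, and put $r=(R-|y|)/2>0$. Then $g\le2^ng(y)$ on $B_r(y)$, so
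$$
g(y)^q\le M_r(g^q)(y)\le\bigl(2^ng(y)\bigr)^{q-1}(R/r)^nM_Rg(0).
$$
Thus $g(0)\le(2r/R)^ng(y)\le2^{nq}M_Rg(0)$. ∎

## 4. The gradient estimate

In Sections 4–6, $u$ is a **nonconstant** positive $C^4$ solution of (1) on $\mathbb R^n$ with $z\ge0$. These hypotheses are invariant under translation.

**Proposition 3.** *We have $T\ge0$ and $H\ge0$, and (2) holds.*

*Proof.* **Step 1: $\inf u=0$ and $T\ge0$.** Let $\ell=\inf u$ and $h=u-\ell$. By the strong minimum principle, $h>0$. For $L>\ell$ put
$$
g=\bigl(-T/K-L^q\bigr)_+^{1/q}.
$$
By (4), $g^q$ is subharmonic. Since $z\ge0$, we have $-T/K\le u^q$. So $g=0$ where $u\le L$, while $g\le u\le\frac{L}{L-\ell}\,h$ where $u>L$. Lemma 2(b) and (c) give
$$
g(x)\le\frac{2^{nq}L}{L-\ell}\,M_Rh(x)\longrightarrow0\qquad(R\to\infty).
$$
Thus $g\equiv0$. Letting $L\downarrow\ell$ yields $T\ge-K\ell^q$. By convexity,
$$
-\Delta h=z\ge K(u^q-\ell^q)\ge Kq\,\ell^{q-1}h .
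$$

Let $\varphi=\prod_i\cos(\varepsilon x_i)$ on the open cube $\max_i|x_i|<\pi/(2\varepsilon)$. The quotient $h/\varphi$ attains a minimum $c>0$ in the cube. At that point $h-c\varphi$ attains its minimum value $0$, so there
$$-\Delta h\le-c\Delta\varphi=n\varepsilon^2h.$$
Hence $Kq\ell^{q-1}\le n\varepsilon^2$ for every $\varepsilon>0$. It follows that $\ell=0$ and $T\ge0$.

**Step 2: $H\ge0$.** By Step 1,
$$
H(y)\ge4y\cdot\nabla u(y)=4\operatorname{div}(yu)-4nu .
$$
If $R>|x|$, then $y\cdot\nu>0$ on $\partial B_R(x)$, where $\nu$ is the outer normal. So $\operatorname{div}(yu)$ has positive integral over $B_R(x)$. By (7) and Lemma 2(b),
$$
H(x)\ge M_RH(x)\ge-4n\,M_Ru(x)\longrightarrow0\qquad(R\to\infty).
$$

**Step 3: proof of (2).** Applying Step 2 to all translates of $u$ gives
$$
|e|^2T(x)+4e\cdot\nabla u(x)+4mu(x)\ge0\qquad\text{for all }x,e\in\mathbb R^n .
$$
Where $\nabla u\ne0$, the choice $e=-2mu\nabla u/|\nabla u|^2$ gives $T\ge|\nabla u|^2/(mu)$. Where $\nabla u=0$, this inequality is Step 1. Since $1/m=p-1$, (2) follows. ∎

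## 5. Moving spheres

**Proposition 4.** *One of the following holds.*

*(A) There is $\Lambda\in(0,\infty)$ such that $u_\Lambda=u$ in $\mathbb R^n\setminus\{0\}$.*

*(B) $x\cdot\nabla u+mu\ge0$ in $\mathbb R^n$, and $|y|^{n-4}u(y)\to\infty$ as $|y|\to\infty$.*

*Proof.* By (6) and Proposition 3,
$$
z_\lambda\ge V_\lambda\ge T_\lambda\ge0\qquad\text{for every }\lambda>0. \tag{9}
$$
Call $\lambda$ *good* if $z_\lambda\ge z$ on $D_\lambda$. In that case $u_\lambda-u$ is superharmonic in the punctured ball, is bounded below, and vanishes on $|x|=\lambda$. By Lemma 2(a),
$$
u_\lambda\ge u\quad\text{on }D_\lambda\qquad\text{whenever $\lambda$ is good.} \tag{10}
$$

**Small radii are good.** By (4) and (9), Lemma 2(a) applies to $T_\lambda$. Together with (6), it gives
$$
z_\lambda\ge T_\lambda\ge\lambda^{-2}\min_{|x|=\lambda}H\qquad\text{on }D_\lambda .
$$
Since $H(0)=4mu(0)>0$, the right side tends to $+\infty$ as $\lambda\downarrow0$, while $z$ is bounded near the origin. Therefore
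$$
\Lambda=\sup\{\sigma>0:\text{ every }\lambda\in(0,\sigma)\text{ is good}\}
$$
is a well-defined element of $(0,\infty]$.

**If $\Lambda=\infty$, then (B) holds.** The first assertion of (B) follows from (8). Evaluating (10) at $\lambda^2y/|y|^2$ gives
$$
|y|^{n-4}u(y)\ge\lambda^{n-4}u(\lambda^2y/|y|^2)\qquad(|y|\ge\lambda).
$$
So $\liminf_{|y|\to\infty}|y|^{n-4}u(y)\ge\lambda^{n-4}u(0)$ for every $\lambda$, which is the second assertion.

**If $\Lambda<\infty$, then (A) holds.** By continuity, $\Lambda$ is good. The Kelvin transform is an involution, so it suffices to show that $u_\Lambda=u$ on $D_\Lambda$.

Suppose not. By (10), the strong minimum principle and Hopf's lemma, $\partial_r(u_\Lambda-u)<0$ on $|x|=\Lambda$. By (8) and compactness, there is $\delta>0$ such that
$$
V_\Lambda-V\ge\delta\qquad\text{on }|x|=\Lambda .
$$
On $D_\Lambda$ we have $u_\Lambda\ge u>0$ and $z_\Lambda\ge z\ge0$. Hence, by (4),
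$$
-\Delta(V_\Lambda-V)=\frac{Kq}2\bigl(u_\Lambda^{q-1}z_\Lambda-u^{q-1}z\bigr)\ge0 .
$$
By (9), $V_\Lambda-V$ is bounded below on $D_\Lambda$. Lemma 2(a) now gives the uniform gap
$$
z_\Lambda-z=V_\Lambda-V+\tfrac K2\bigl(u_\Lambda^q-u^q\bigr)\ge\delta\qquad\text{on }D_\Lambda. \tag{11}
$$

Let $\lambda>\Lambda$ and $t=\Lambda^2/\lambda^2$. By definition $u_\lambda(x)=t^mu_\Lambda(tx)$, so $z_\lambda(x)=t^{m+2}z_\Lambda(tx)$. If $x\in D_\lambda$, then $tx\in D_\Lambda$, and (11) gives
$$
z_\lambda(x)-z(x)\ge t^{m+2}\bigl(z(tx)+\delta\bigr)-z(x).
$$
As $t\uparrow1$, the right side tends to $\delta$ uniformly on $|x|\le2\Lambda$, because $z$ is continuous on $\mathbb R^n$. So every $\lambda$ slightly larger than $\Lambda$ is good. This contradicts the definition of $\Lambda$. ∎

## 6. Proof of Theorem 1

Let $u$ be nonconstant. We have proved (2), so it remains to identify $u$.

Apply Proposition 4 to $u(a+\cdot)$ for each $a\in\mathbb R^n$. The limit of $|y|^{n-4}u(y)$ at infinity is finite in case (A) and infinite in case (B). So the same case occurs for every $a$. If it were (B), then
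$$
(x-a)\cdot\nabla u(x)+mu(x)\ge0\qquad\text{for all }x,a\in\mathbb R^n,
$$
which forces $\nabla u\equiv0$. Hence (A) holds at every centre $a$, with some radius $\Lambda_a$.

Put $f=u^{-1/m}$. By (A) and Taylor's formula at $a$, as $|y|\to\infty$,
$$
f(y)=\frac{|y-a|^2}{\Lambda_a^2}\,f\Bigl(a+\frac{\Lambda_a^2(y-a)}{|y-a|^2}\Bigr)
=\frac{f(a)}{\Lambda_a^2}\,|y-a|^2+\nabla f(a)\cdot(y-a)+O(1).
$$
The left side does not depend on $a$. Comparing quadratic terms shows that $\beta=f(a)/\Lambda_a^2>0$ is independent of $a$. Comparing linear terms shows that $\nabla f(a)-2\beta a$ is independent of $a$. Since $f>0$, it follows that
$$f(x)=\beta\bigl(|x-\xi|^2+\mu^2\bigr)$$
for some $\xi\in\mathbb R^n$ and $\mu>0$. Thus $u=c\,U_{\xi,\mu}$ with $c>0$.

Equation (1) is invariant under translations and under $u\mapsto\mu^mu(\mu\,\cdot)$. To find $c$ we may therefore take $u=c\rho^m$, where $\rho=2/(1+|x|^2)$. The formula
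$$
-\Delta\rho^k=k(n-2k-2)\rho^{k+1}+k(k+1)\rho^{k+2}
$$
gives
$$
\Delta^2\rho^m=m(m+1)(m+2)(m+3)\rho^{m+4}=c_n\,\rho\,\bigl[-\Delta\rho^{m+1}\bigr].
$$
So (1) reduces to $c=c^q$, and $c=1$. ∎

## 7. A corollary with no sign hypothesis

Lu's sign-changing-curvature examples [9, Theorem 1.3] converge to positive constants at infinity. No such examples can decay.

**Corollary 5.** *Let $u\in C^4(\mathbb R^n)$ be a positive solution of (1) with $\liminf_{R\to\infty}M_R(u^q)(0)=0$. Then $u$ is a bubble. In particular, this holds if $u\to0$ at infinity, or if the volume $\int_{\mathbb R^n}u^{2n/(n-4)}$ is finite.*

*Proof.* By (4), $T$ is superharmonic whatever the sign of $z$. Fix $x$ and a radial function $0\le\eta\in C_c^\infty(B_1(0))$ with integral $1$. Put $\eta_R(y)=R^{-n}\eta((y-x)/R)$. For $R>|x|$,
$$
T(x)\ge\int\eta_RT=-\int u\,\Delta\eta_R-K\int\eta_Ru^q\ge-CR^{-2}M_{2R}u(0)-CM_{2R}(u^q)(0).
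$$
By the hypothesis and Hölder's inequality, the right side tends to $0$ along a sequence $R\to\infty$. So $-\Delta u\ge Ku^q>0$. In particular $u$ is nonconstant, and Theorem 1 applies. ∎
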